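\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dimh}{\dim_{\mathcal{H}}}

\title[A short proof of the shrinking target formula]{A Short Proof of the Shrinking Target Formula for Countable Markov Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an expanding Markov map of the interval with countably many branches and repeller $\Lambda$. Reeve proved that for every $y\in\Lambda$ the set of points whose orbits hit shrinking targets around $y$ infinitely often has Hausdorff dimension given by a pressure formula. We give a short elementary proof under the same hypotheses. No Cantor set or measure is constructed: given a cover which is too efficient, we use the pigeonhole principle to find one point of the set which the cover misses. The method also gives the formula for all $y\in[0,1]$ when the domains of the branches have total length one. An example shows that it is not enough for $\Lambda$ to be dense.
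\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an ergodic measure preserving transformation of a probability space $(X,\mu)$. Almost every orbit enters a given set of positive measure infinitely often. The shrinking target problem asks what becomes of this statement when the set to be entered at time $n$ is a small ball $A(n)$. If $\sum_n\mu(A(n))<\infty$, the points with infinitely many hits form a null set, and one asks instead for its Hausdorff dimension.

Hill and Velani \cite{HV1,HV2} expressed this dimension in terms of pressure for expanding rational maps. For interval maps with infinitely many branches, Urba\'nski \cite{U} obtained the corresponding formula when $|T'|$ is bounded along the orbit of the centre $y$ of the targets. Reeve \cite{R} then proved it for every $y$ in the repeller, assuming only tempered distortion. The Gauss map was treated independently by Li, Wang, Wu and Xu \cite{LWWX}. The work lies in the lower bound. Reeve builds a Cantor set carrying a measure, passes to a subset of typical points using the law of large numbers and Egorov's theorem, and estimates the measure of balls in several ranges of radii.

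Later approaches derive such lower bounds from transference principles. That of Wang and Zhang \cite{WZ} concerns continuous maps of compact spaces, and Daviaud \cite{D} treats finite $C^1$ iterated function systems. He \cite{He1} replaces Cantor constructions by estimates of Hausdorff content in Ahlfors regular spaces, and in \cite{He2} combines this with Gibbs measures and covering theorems to handle $\beta$-transformations and the Gauss map. None of these results is stated in the generality of Reeve's theorem. See \cite{HHL} for a recent survey.

We prove Reeve's theorem in full using only the definition of Hausdorff measure, the mean value theorem and the pigeonhole principle. Given a cover with small $s$-dimensional sum, we choose the digits of a single point so that it escapes the cover and hits the targets infinitely often. Since there is only one point, no averaging is needed, and since we never estimate the measure of a ball, no separation is needed either.

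Two ingredients are borrowed. As in \cite{R}, we alternate words from a finite subsystem with initial segments of the coding of $y$. The device of escaping a family of sets, by keeping small the sum of the $s$-th powers of the diameters of those still in the way, is familiar from the potential game \cite[Appendix C]{FSU}, \cite{BFS,BHNS}. It is also close to Lutz's description of Hausdorff dimension by gales \cite{L}. What we add is the observation that this device, with weights supplied by the pressure, creates exactly the room needed to hit a target (Lemma \ref{room}).

\section{Statement of results}

We work in the setting of \cite{R}. The diameter of a set $U$ is written $|U|$.

\begin{defn}[Expanding Markov map]\label{markov}
Let $\A$ be a finite or countably infinite set with $\#\A\geq2$, and let $V_i\subseteq[0,1]$, $i\in\A$, be disjoint intervals with non-empty interior. For a map $T:\bigcup_iV_i\to[0,1]$ and a word $\omega\in\A^n$ put $V_\omega:=\bigcap_{\nu=1}^{n}T^{-(\nu-1)}V_{\omega_\nu}$. We call $T$ an expanding Markov map if:
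\begin{enumerate}
\item each $T|_{V_i}$ is $C^1$ and takes the interior of $V_i$ onto $(0,1)$;
\item for some $\xi>1$ and $N\in\N$, we have $|(T^n)'|>\xi^n$ on $V_\omega$ whenever $\omega\in\A^n$ and $n\geq N$;
\item for some sequence $\rho_n\to0$, we have $|(T^n)'(x)|\leq e^{n\rho_n}|(T^n)'(z)|$ whenever $\omega\in\A^n$ and $x,z\in V_\omega$.
\end{enumerate}
The repeller $\Lambda$ consists of the points at which all iterates of $T$ are defined.
\end{defn}

\begin{defn}[Tempered distortion and pressure]
For $g:\Lambda\to\R$ let $S_n(g):=\sum_{\nu=0}^{n-1}g\circ T^\nu$, and let $\var_n(g)$ be the supremum of $|g(x)-g(z)|$ over $\omega\in\A^n$ and $x,z\in V_\omega\cap\Lambda$. We say that $g$ has tempered distortion if $\var_1(g)<\infty$ and $\var_n(S_n(g))/n\to0$. Its pressure, which may be infinite, is then
\[
P(g):=\lim_{n\to\infty}\frac1n\log\sum_{\omega\in\A^n}\ \sup_{V_\omega\cap\Lambda}e^{S_n(g)}.
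\]
\end{defn}

Write $\psi:=\log|T'|$. For $y\in[0,1]$ and a potential $\varphi:\Lambda\to[0,\infty)$ with tempered distortion, set
\begin{align*}
\D_y(\varphi)&:=\bigl\{x\in\Lambda:|T^n(x)-y|<e^{-S_n(\varphi)(x)}\text{ for infinitely many }n\bigr\},\\
s(\varphi)&:=\inf\bigl\{s:P(-s(\psi+\varphi))\leq0\bigr\}.
\end{align*}
Our purpose is to prove the main theorem of \cite{R}, which is Theorem 3 there.

\begin{theorem}[Reeve]\label{main}
Let $T$ be an expanding Markov map and let $\varphi:\Lambda\to[0,\infty)$ have tempered distortion. Then $\dimh\D_y(\varphi)=s(\varphi)$ for all $y\in\Lambda$.
\end{theorem}

For the Gauss map, the centre $y=0$ is the one relevant to rational approximation, and it lies outside $\Lambda$. Such centres are covered by a small addition to the argument.

\begin{theorem}\label{full}
If, in addition, $\sum_{i\in\A}|V_i|=1$, then $\dimh\D_y(\varphi)=s(\varphi)$ for all $y\in[0,1]$.
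\end{theorem}

In \cite[Theorem 4]{R} this conclusion is stated under the weaker hypothesis $\overline\Lambda=[0,1]$. However, the proof of \cite[Lemma 5.2]{R} uses that the cylinders of each generation have full Lebesgue measure, which does not follow from density. In fact the weaker hypothesis is insufficient.

\begin{theorem}\label{example}
There is an expanding Markov map with $\overline\Lambda=[0,1]$ such that $\dimh\D_0(\alpha)=0<s(\alpha)$ for every constant potential $\alpha>0$.
\end{theorem}

Section \ref{ifs} fixes notation. Theorem \ref{main} is proved in Sections \ref{upper} and \ref{lower}. Theorems \ref{full} and \ref{example} are proved in Section \ref{outside}, and Section \ref{remarks} records two further consequences of the method.

\section{Infinite iterated function systems}\label{ifs}

By conditions (1) and (3), $T'$ has no zeros, so the inverse of $T|_{V_i}$ extends to a homeomorphism $\phi_i:[0,1]\to\overline{V_i}$. For $\omega\in\A^n$ put $\phi_\omega:=\phi_{\omega_1}\circ\cdots\circ\phi_{\omega_n}$, and call $I_\omega:=\phi_\omega([0,1])$ a cylinder of generation $n$. Then $\operatorname{int}I_\omega\subseteq V_\omega\subseteq I_\omega$, and $\phi_\omega$ inverts $T^n|_{V_\omega}$. Cylinders of one generation have disjoint interiors, so an interval which meets three of them contains the middle one. Let $E$ be the countable set of all endpoints of cylinders.

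Every $V_\omega$ meets $\Lambda$. Indeed, some $\tau\in\A^2$ has $I_\tau\subset(0,1)$, a fixed point $z$ of $\phi_\tau$ is periodic for $T$, and $\phi_\omega(z)\in V_\omega\cap\Lambda$.

To each $\omega\in\A^n$ we attach two numbers in $(0,1]$,
\[
a(\omega):=\inf_{V_\omega}|(T^n)'|^{-1},\qquad b(\omega):=\inf_{V_\omega\cap\Lambda}e^{-S_n(\varphi)}.
\]
They measure the size of the cylinder and the radius of its target. For the empty word we take $I_\emptyset=[0,1]$ and $a=b=1$. Directly from the definitions,
\begin{equation}\label{super}
a(\omega\tau)\geq a(\omega)a(\tau),\qquad b(\omega\tau)\geq b(\omega)b(\tau).
\end{equation}
Enlarge $\rho_n$, keeping $\rho_n\to0$, so that $\var_n(S_n(\varphi))\leq n\rho_n$. The two functions whose infima define $a(\omega)$ and $b(\omega)$ then exceed these infima by a factor of at most $e^{n\rho_n}$. By the mean value theorem $\phi_\omega$ has Lipschitz constant at most $e^{n\rho_n}a(\omega)$, and
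\begin{equation}\label{length}
a(\omega)\leq|I_\omega|\leq e^{n\rho_n}a(\omega),\qquad |I_\omega|\leq\xi^{-n}\ \text{ if }n\geq N.
\end{equation}
Moreover,
\begin{equation}\label{pressure}
P(-s(\psi+\varphi))=\lim_{n\to\infty}\frac1n\log Z_n(s),\quad\text{where } Z_n(s):=\sum_{\omega\in\A^n}\bigl(a(\omega)b(\omega)\bigr)^s.
\end{equation}
As $Z_n(s)\geq2^n$ for $s\leq0$ and $Z_n(1)\leq1$, we have $0\leq s(\varphi)\leq1$.

\section{Proof of the upper bound}\label{upper}

This is the usual covering argument, as in \cite[Section 4]{R}.

\begin{prop}\label{ub}
We have $\dimh\D_y(\varphi)\leq s(\varphi)$ for all $y\in[0,1]$.
\end{prop}

\begin{proof}
Let $s>s(\varphi)$ and choose $t<s$ with $P(-t(\psi+\varphi))\leq0$. For $n\geq N$ we have $Z_n(s)\leq\xi^{-n(s-t)}Z_n(t)$ by \eqref{length}, so $Z_n(s)$ decays exponentially by \eqref{pressure}. For $\omega\in\A^n$ let
\[
W_\omega:=\bigl\{x\in V_\omega\cap\Lambda:|T^n(x)-y|<e^{-S_n(\varphi)(x)}\bigr\}.
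\]
Then $|T^n(W_\omega)|\leq2e^{n\rho_n}b(\omega)$, and applying $\phi_\omega$ gives $|W_\omega|\leq2e^{2n\rho_n}a(\omega)b(\omega)$. For every $m$, the sets $W_\omega$ with $\omega$ of length at least $m$ cover $\D_y(\varphi)$, and
\[
\sum_{n\geq m}\sum_{\omega\in\A^n}|W_\omega|^s\leq2^s\sum_{n\geq m}e^{2sn\rho_n}Z_n(s)\longrightarrow0\qquad(m\to\infty).
\]
Hence $\Hau^s(\D_y(\varphi))=0$.
\end{proof}

\section{Proof of the lower bound}\label{lower}

Here is the plan. We assign to each word a load, which compares the part of a given cover meeting its cylinder with the size of that cylinder. By choosing digits well we can reduce the load by any factor $u$, while the radius of the target shrinks only by about $u^\theta$, where $\theta<1$. Copying the first digits of $y$, down to a cylinder of size about $u$, then hits the target and multiplies the load by at most $1/u$. So we can hit the target again and again while the load stays small.

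Fix $0<s<s(\varphi)$; if there is no such $s$, there is nothing to prove. Then $P(-s(\psi+\varphi))>0$, so $Z_k(s)\to\infty$. Hence there are $k\geq1$ and a finite set $\B\subseteq\A^k$ with
\begin{equation}\label{B}
\sum_{\tau\in\B}\Bigl(\frac{a(\tau)b(\tau)}2\Bigr)^s\geq2.
\end{equation}
Put $c:=\min_{\tau\in\B}a(\tau)b(\tau)/2$. As $\B$ is finite, we may choose $\theta\in(0,1)$ so close to $1$ that
\begin{equation}\label{theta}
b(\tau)\geq\bigl(b(\tau)/2\bigr)^\theta\qquad\text{for all }\tau\in\B.
\end{equation}

Suppose, for a contradiction, that $\Hau^s(\D_y(\varphi))=0$. Since $E$ is countable, $\D_y(\varphi)\cup E$ is covered by a countable family $\U$ of non-empty open intervals with $\sum_{U\in\U}|U|^s<c^s$. For each word $\omega$ define
\[
M(\omega):=\Biggl(\sum_{U\in\U,\ U\cap I_\omega\neq\emptyset}|U|^s\Biggr)^{1/s},\qquad L(\omega):=\frac{M(\omega)}{a(\omega)}.
\]
We call $L(\omega)$ the load of $\omega$, and say that $\omega$ is \emph{light} if $L(\omega)<c$. The empty word is light.

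\begin{lemma}\label{step}
If $\omega$ is light, then $L(\omega\tau)\leq\frac12b(\tau)L(\omega)$ for some $\tau\in\B$.
\end{lemma}

\begin{proof}
If $U\in\U$ meets $I_\omega$, then for all $\tau\in\B$ we have
\[
|U|\leq M(\omega)<c\,a(\omega)\leq a(\omega\tau)\leq|I_{\omega\tau}|.
\]
So $U$ contains none of the cylinders $I_{\omega\tau}$, $\tau\in\B$, and therefore meets at most two of them. Together with \eqref{B} this gives
\[
\sum_{\tau\in\B}M(\omega\tau)^s\leq2M(\omega)^s\leq\sum_{\tau\in\B}\Bigl(\frac{a(\tau)b(\tau)}2M(\omega)\Bigr)^s.
\]
Thus $M(\omega\tau)\leq\frac12a(\tau)b(\tau)M(\omega)$ for some $\tau\in\B$. Divide by $a(\omega\tau)$ and use \eqref{super}.
\end{proof}

\begin{lemma}\label{room}
If $\omega$ is light and $0<u<1$, then $\omega$ has a proper extension $\omega'$ with
\[
L(\omega')<cu\qquad\text{and}\qquad b(\omega')\geq c\,b(\omega)u^\theta.
\]
\end{lemma}

\begin{proof}
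The word provided by Lemma \ref{step} is again light. Iterating, we find $\tau_1,\tau_2,\ldots\in\B$ such that for all $j\geq0$,
\[
L(\omega\tau_1\cdots\tau_j)<cu_j,\qquad\text{where }u_j:=\prod_{i=1}^j\frac{b(\tau_i)}2\leq2^{-j}.
\]
Take the least $j$ with $u_j\leq u$ and put $\omega':=\omega\tau_1\cdots\tau_j$. Then $j\geq1$, $L(\omega')<cu$, and $u_j\geq cu_{j-1}>cu$. By \eqref{super} and \eqref{theta}, $b(\omega')\geq b(\omega)u_j^\theta\geq c\,b(\omega)u^\theta$.
\end{proof}

\begin{lemma}\label{hit}
Let $y\in\Lambda$. For each light word $\omega$ there are a proper extension $\omega'$ of $\omega$ and a word $\eta$ such that $\omega'\eta$ is light and $I_\eta\subseteq B(y,b(\omega'))$.
\end{lemma}

\begin{proof}
For $m\geq N$ let $\eta\in\A^m$ be the word with $y\in V_\eta$, and put $u:=a(\eta)\leq\xi^{-m}$. By \eqref{length},
\[
|I_\eta|\leq e^{m\rho_m}u\leq e^{m\rho_m}\xi^{-(1-\theta)m}\,u^\theta.
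\]
The coefficient of $u^\theta$ tends to $0$, so we may fix $m$ with $|I_\eta|<c\,b(\omega)u^\theta$. Let $\omega'$ be given by Lemma \ref{room}. Then $y\in I_\eta$ and $|I_\eta|<b(\omega')$. Since $M(\omega'\eta)\leq M(\omega')$, \eqref{super} gives $L(\omega'\eta)\leq L(\omega')/u<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{hit} repeatedly, starting from the empty word. This produces light words $\omega^{(q)}\eta^{(q)}$, $q\in\N$, each extending the previous one, such that the length $n_q$ of $\omega^{(q)}$ tends to infinity and $I_{\eta^{(q)}}\subseteq B(y,b(\omega^{(q)}))$. Let $x$ be the common point of the nested compact intervals $I_{\omega^{(q)}\eta^{(q)}}$.

If $x\in U\in\U$, then $|U|\leq M(\omega^{(q)}\eta^{(q)})<c\,a(\omega^{(q)}\eta^{(q)})\to0$, which is impossible. So $x$ is not covered by $\U$, and $x\notin\D_y(\varphi)\cup E$.

Since $x\notin E$, we have $x\in V_{\omega^{(q)}\eta^{(q)}}$ for all $q$. Hence $x\in\Lambda$ and $T^{n_q}(x)\in I_{\eta^{(q)}}$, so that
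\[
|T^{n_q}(x)-y|<b(\omega^{(q)})\leq e^{-S_{n_q}(\varphi)(x)}\qquad\text{for all }q.
\]
Thus $x\in\D_y(\varphi)$, a contradiction. We conclude that $\Hau^s(\D_y(\varphi))>0$ whenever $0<s<s(\varphi)$. With Proposition \ref{ub}, this proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{full} and \ref{example}}\label{outside}

We keep the notation of Section \ref{lower}, where the assumption $y\in\Lambda$ entered only through Lemma \ref{hit}. For other centres we choose $\eta$ from a family of words near $y$. Put $C:=1+2^{1/s}/c$.

\begin{lemma}\label{family}
Let $\omega$ be a word and $\RR\subseteq\A^m$. If $CL(\omega)<\sum_{\eta\in\RR}a(\eta)$, then $\omega\eta$ is light for some $\eta\in\RR$.
\end{lemma}

\begin{proof}
Suppose not. Let $\RR_1$ consist of those $\eta\in\RR$ for which $I_{\omega\eta}$ is contained in a member of $\U$, and let $\RR_2:=\RR\setminus\RR_1$. Comparing lengths and using $s\leq1$, we have
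\[
\sum_{\eta\in\RR_1}a(\omega\eta)\leq\sum_{U\in\U,\ U\cap I_\omega\neq\emptyset}|U|\leq M(\omega).
\]
Each $U\in\U$ meets at most two of the cylinders $I_{\omega\eta}$ with $\eta\in\RR_2$. As no $\omega\eta$ is light,
\[
c\sum_{\eta\in\RR_2}a(\omega\eta)\leq\sum_{\eta\in\RR_2}M(\omega\eta)\leq\Biggl(\sum_{\eta\in\RR_2}M(\omega\eta)^s\Biggr)^{1/s}\leq2^{1/s}M(\omega).
\]
These bounds and \eqref{super} give $a(\omega)\sum_{\eta\in\RR}a(\eta)\leq CM(\omega)$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
It suffices to prove the conclusion of Lemma \ref{hit} for $y\in[0,1]$. The maps $\phi_\omega$ are Lipschitz, so by induction the cylinders of each generation cover Lebesgue almost all of $[0,1]$. For $m\geq N$ put $r:=\xi^{-m}$, and let $\RR$ be the set of $\eta\in\A^m$ for which $I_\eta$ meets $[y-r,y+r]$. These cylinders lie within distance $2r$ of $y$ and have total length at least $r$. By \eqref{length},
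\[
u:=\frac1C\sum_{\eta\in\RR}a(\eta)\in\bigl[C^{-1}e^{-m\rho_m}r,\ 1\bigr).
\]
Hence $r/u^\theta\to0$ as $m\to\infty$. Given a light word $\omega$, fix $m$ with $2r<c\,b(\omega)u^\theta$. Lemma \ref{room} gives a proper extension $\omega'$ with $L(\omega')<u$ and $b(\omega')>2r$. By Lemma \ref{family}, $\omega'\eta$ is light for some $\eta\in\RR$, and $I_\eta\subseteq B(y,b(\omega'))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
List the rationals in $(0,1)$ as $q_1,q_2,\ldots$ and consider them in turn. If $q_i$ lies in none of the intervals already chosen, put $i$ in $\A$ and choose a closed interval $V_i\subset(0,1)$ centred at $q_i$, disjoint from the earlier ones, with $0<|V_i|\leq e^{-i-1/q_i}$. Note that $V_i\subseteq[q_i/2,1)$. The intervals $V_i$ have dense union and total length less than $1$, so there are infinitely many of them. Let $T$ map each $V_i$ affinely onto $[0,1]$. This is an expanding Markov map. By induction the cylinders of each generation have dense union. They all meet $\Lambda$ and their lengths tend uniformly to $0$, so $\overline\Lambda=[0,1]$.

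Fix $\alpha,t>0$ and put $K:=\sum_{i\geq1}e^{-ti}$. If $V_i$ meets $[0,e^{-n\alpha})$, then $q_i<2e^{-n\alpha}$, and so $|V_i|\leq e^{-i}\exp(-e^{n\alpha}/2)$. The cylinders $I_{\omega i}$, with $\omega\in\A^n$ and $i$ of this kind, cover $\{x\in\Lambda:T^n(x)<e^{-n\alpha}\}$ and satisfy
\[
\sum|I_{\omega i}|^t\leq K^{n+1}\exp(-te^{n\alpha}/2).
\]
This is summable in $n$, so $\Hau^t(\D_0(\alpha))=0$. As $t>0$ was arbitrary, $\dimh\D_0(\alpha)=0$. On the other hand, $P(-s(\psi+\alpha))=\log\sum_i|V_i|^s-s\alpha$ is positive for $s\leq0$ and for all small $s>0$. Hence $s(\alpha)>0$.
\end{proof}

\section{Remarks}\label{remarks}

The proof of Theorem \ref{full} needs only families $\RR\subseteq\A^m$ whose cylinders lie within distance $2r$ of $y$ and satisfy $\sum_{\eta\in\RR}a(\eta)\geq r^{1+o(1)}$, along some sequence $r\to0$. The positive upper cylinder density condition of \cite[Definition 5.1]{R} provides such families. Indeed, it gives cylinders in $B(y,r)$ of total length at least a constant times $r$, with $m\to\infty$ and $m=O(\log(1/r))$, so that $e^{-m\rho_m}=r^{o(1)}$. Thus we also recover the general lower bound \cite[Proposition 5.1]{R}.

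The method handles countably many targets at once. If $y_l\in\Lambda$ and $\varphi_l\geq0$ has tempered distortion for each $l\in\N$, then
\[
\dimh\bigcap_{l\in\N}\D_{y_l}(\varphi_l)=\inf_{l\in\N}s(\varphi_l).
\]
To see the lower bound, take $0<s<\inf_ls(\varphi_l)$, let $c_l$ be the constant $c$ for $\varphi_l$, and suppose that the intersection and $E$ have a cover $\U$ with $\sum_{U\in\U}|U|^s<c_1^s$. The load depends only on $s$ and $\U$. By Lemma \ref{room}, a word of load less than $c_l$ extends to one of load less than $c_{l'}$, for any $l'$. We may therefore apply Lemma \ref{hit} infinitely often for each $l$, and conclude as before.

\end{document}
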